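\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\hoffset-15mm \advance\textwidth30mm

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\Der}{\operatorname{Der}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\p}{\partial}
\newcommand{\A}{{\mathbb A}}
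\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{{\mathbb G}_{\mathrm a}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\bmu}{{\boldsymbol\mu}}

\title[Unipotent actions of higher rank on affine cones]
{Unipotent group actions of higher rank\\ on affine cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kishimoto, Prokhorov and Zaidenberg, $\Ga$-actions
on the affine cones over a polarized variety $(Y,H)$ are detected
by $H$-polar cylinders $Z\times\A^1$ in $Y$. We give an exact
criterion for the existence of a unipotent group action with
$n$-dimensional general orbits that is normalized by the
homotheties of the cone. For Cartier $H$ the condition is the
existence of a polar cylinder $Z\times\A^n$. We show that the
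normalization hypothesis can be dropped only for $n=1$. In every
dimension $n\ge 3$ there is a normal polarized variety without
polar cylinders $Z\times\A^2$, all of whose cones admit
$\Ga^n$-actions with orbits of codimension one. For $n\ge 3$ the
hypothesis cannot be dropped even for smooth $Y$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic
zero. Kishimoto, Prokhorov and Zaidenberg \cite{KPZ2} found a
geometric criterion for the affine cone over a polarized variety
to admit a non-trivial action of a unipotent group. The basic
invariant of such an action is the dimension of its general
orbits, which we call its {\em rank}. For an effective action the
rank bounds the derived length of the group, see
\cite[Corollary 6.8]{CKRS}. In this paper we extend the criterion
to actions of any rank which are compatible with the grading
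(Theorem \ref{main} and Corollary \ref{cartier}). We then show
that the extension to arbitrary actions is false in every rank
$n\ge2$ (Theorems \ref{normal} and \ref{smooth}).

\begin{sit}\label{setup} {\bf Cylindricity in higher rank.}
Let $Y$ be a normal variety, projective over $S=\spec\cO(Y)$, and
let $H$ be an ample $\Q$-divisor on $Y$. We put
$$A=A(Y,H)=\bigoplus_{\nu\ge0}H^0(Y,\cO_Y(\lfloor\nu H\rfloor))u^\nu,
\qquad V=\spec A,\qquad V^{(d)}=\spec A^{(d)},$$
where $A^{(d)}=\bigoplus_\nu A_{d\nu}=A(Y,dH)$, and
$\dim_SY=\dim Y-\dim S$. Every normal affine quasicone with an
effective $\Gm$-action has this form \cite{De}.
\end{sit}

\begin{defi}
An {\em $n$-cylinder} is an open subset $U\simeq Z\times\A^n$ with
$Z$ affine. An open subset $U\subseteq Y$ is {\em $H$-polar} if
$U=Y\setminus\supp D$ for an effective $\Q$-divisor $D\sim_\Q H$.
The pair $(Y,H)$ is {\em $n$-cylindrical} if $Y$ contains an
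$H$-polar $n$-cylinder.

An action of a unipotent group $G$ on $V$ is {\em graded} if the
image of $G$ in $\operatorname{Aut}V$ is normalized by $\Gm$.
Equivalently, the image of $\operatorname{Lie}G$ in $\Der A$ is
spanned by homogeneous derivations.
\end{defi}

Theorem 0.6 of \cite{KPZ2} says that if $V$ has a non-trivial
$\Ga$-action, then $(Y,H)$ is $1$-cylindrical, and that if $(Y,H)$
is $1$-cylindrical, then some $V^{(d)}$ has such an action. For
Cartier $H$ one can take $d=1$ \cite[Corollary 3.2]{KPZ2}.
Chitayat and Daigle \cite{CD} extended this to $\Z$-graded affine
domains and obtained $d=1$ for all integral Weil divisors $H$.
Daigle \cite{Da} studied the set of admissible values of $d$.
These results concern rank one. There the word ``graded'' makes no
difference, since the top homogeneous component of a locally
nilpotent derivation is locally nilpotent. In higher rank an exact
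criterion has to allow cyclic quotients of $\A^n$ as fibers.

\begin{defi}\label{orbi}
Let $v_1,\dots,v_n$ be linearly independent primitive vectors in
$N=\Z^n$. Let $X$ be the affine toric variety of the cone they
span, and let $X_1,\dots,X_n$ be its invariant prime divisors. A
$\Q$-divisor $\Theta=\sum\frac{p_i}{q_i}X_i$, where $q_i\ge1$ and
$\gcd(p_i,q_i)=1$, is {\em regular} if the vectors $(q_iv_i,p_i)$
form part of a basis of $N\oplus\Z$. An {\em $n$-orbicylinder} in
$(Y,H)$ is an open subset $U\simeq Z\times X$, with $Z$ affine,
such that $H|_U-\pr_X^*\Theta$ is the divisor of a rational
function for some regular $\Theta$.
\end{defi}

\begin{thm}\label{main}
Let $1\le n\le\dim_SY$.
\begin{enumerate}
\item[(a)] The quasicone $V$ admits a graded unipotent group action
of rank $n$ if and only if $(Y,H)$ contains an $H$-polar
$n$-orbicylinder. The group can then be taken to be $\Ga^n$.
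\item[(b)] Suppose that $n=1$, or $H$ is Cartier, or $Y$ is locally
factorial. If $V$ admits such an action, then $(Y,H)$ is
$n$-cylindrical.
\item[(c)] Let $U\simeq Z\times\A^n$ be an $H$-polar $n$-cylinder.
Then $V^{(d)}$ admits such an action whenever the fractional part
$\{dH\}|_U$ is supported on the coordinate hyperplanes and has
pairwise coprime denominators. In particular, this holds if $dH$
is integral.
\end{enumerate}
\end{thm}

\begin{cor}\label{cartier}
If $H$ is Cartier and $1\le n\le\dim_SY$, then the following are
equivalent.
\begin{enumerate}
\item[(i)] The pair $(Y,H)$ is $n$-cylindrical.
\item[(ii)] $V$ admits a graded $\Ga^n$-action of rank $n$.
\item[(iii)] Some $V^{(d)}$ admits a unipotent group action of rank
$n$ whose invariants form a graded subalgebra of $A^{(d)}$.
\item[(iv)] Some $V^{(d)}$ admits a unipotent group action of rank
$n$ fixing a non-zero element of $A_d$.
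\end{enumerate}
\end{cor}

For $n=1$ these statements give back those of \cite{KPZ2}, and our
interest is in $n\ge2$. The proofs iterate the graded slice
construction used there. The passage from $n$-cylinders to
$\Ga^n$-actions is standard, see e.g.\ \cite[\S2]{ST}.

One would like to drop the conditions on the invariants in (iii)
and (iv), as one can for $n=1$. This is impossible. Even the
largest rank allowed above, attained on all Veronese cones, need
not produce a polar $2$-cylinder.

\begin{thm}\label{normal}
For every $n\ge3$ there exist a normal rational projective variety
$Y$ of dimension $n$ and a very ample Cartier divisor $H$ on $Y$
with the following properties.
\begin{enumerate}
\item[(a)] For every $d\ge1$ the cone $V^{(d)}$ contains a principal
open subset isomorphic to $\A^1_*\times\A^n$, and so admits a
$\Ga^n$-action of rank $n$. The group $\SAut(V^{(d)})$ generated by
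all $\Ga$-actions has an open orbit.
\item[(b)] The pair $(Y,H)$ is not $2$-cylindrical.
\item[(c)] There is a dominant rational map
$Y\dashrightarrow\A^{n-2}$ which is constant on the general lines of
every $H$-polar $1$-cylinder. In particular, the graded
$\Ga$-actions on $V^{(d)}$ generate a group without open orbit.
\end{enumerate}
\end{thm}

Here $\A^1_*=\A^1\setminus\{0\}$. Perepechko's criterion
\cite[Theorem 2.4]{Pe} produces an open $\SAut$-orbit on a cone
from a suitable transversal collection of polar affine open sets.
Parts (a) and (c) show that its converse fails, see Remark
\ref{flex}. Smoothness of $Y$ does not restore the equivalence in
Corollary \ref{cartier} for arbitrary actions.

\begin{thm}\label{smooth}
For every $n\ge3$ there exist a smooth projective variety $Y$ of
dimension $n+1$ and a very ample divisor $H$ on $Y$ such that every
cone $V^{(d)}$ admits a $\Ga^n$-action of rank $n$, while $(Y,H)$ is
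not $n$-cylindrical.
\end{thm}

Section \ref{sec-prelim} contains the preliminaries. Theorem
\ref{main} and Corollary \ref{cartier} are proved in Section
\ref{sec-criterion}, and Theorems \ref{normal} and \ref{smooth} in
Section \ref{sec-nongraded}. In Section \ref{sec-final} we give
examples and indicate what remains open.

\section{Preliminaries}\label{sec-prelim}

\begin{sit} {\bf Iterated slice construction.}
The following fact is well known in the non-graded case, cf.\
\cite{GP}. We include the proof in order to keep track of the
grading.
\end{sit}

\begin{prop}\label{slice}
Let $A$ be an affine domain over $\kk$.
\begin{enumerate}
\item[(a)] If a unipotent group $G$ acts on $\spec A$ with rank $n$,
then there are a non-zero $h\in A^G$ and $s_1,\dots,s_n\in A_h$ such
that $A_h$ is the polynomial ring $(A^G)_h[s_1,\dots,s_n]$. If $A$
is $\Z$-graded and the action is graded, then $h,s_1,\dots,s_n$ can
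be chosen homogeneous.
\item[(b)] Conversely, if $A_h$ is a polynomial ring
$R[s_1,\dots,s_n]$, then for $m\gg0$ the derivations $h^m\p/\p s_i$
define a $\Ga^n$-action of rank $n$ on $\spec A$. It is graded if
$h,s_1,\dots,s_n$ are homogeneous and $R$ is a graded subring.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We treat the graded case; the other one corresponds to the
trivial grading. Let $\mathfrak g$ be the image of
$\operatorname{Lie}G$ in $\Der A$. By induction on
$\dim\mathfrak g$ we find a presentation
$A_h=(A^G)_h[s_1,\dots,s_r]$ and elements $\p_i\in\mathfrak g$ such
that the matrix $(\p_is_j)$ is unitriangular. The orbits in
$\spec A_h$ then have dimension $r$, so that $r=n$.

If $\mathfrak g\ne0$, its center contains a homogeneous
$\p_1\ne0$. The space $\ker\p_1\cap\p_1A$ is non-zero, graded and
$G$-stable. Hence it contains a non-zero homogeneous invariant
$h_1=\p_1g$, with $g$ homogeneous. Put $s_1=g/h_1$. The Slice
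Theorem \cite[Chapter 1]{Fr} gives $A_{h_1}=A'[s_1]$, where
$A'=(\ker\p_1)_{h_1}\simeq A_{h_1}/(s_1)$ is a $G$-stable graded
affine domain. We have $(A')^G=(A^G)_{h_1}$, and the image of
$\mathfrak g$ in $\Der A'$ has smaller dimension. It remains to
apply the inductive hypothesis to $A'$.

(b) The element $h$ is a unit of $R[s_1,\dots,s_n]$, so $h\in R$.
Thus the derivations $h^m\p/\p s_i$ commute and are locally
nilpotent. For $m\gg0$ they map the generators of $A$ into $A$.
\end{proof}

\begin{sit}\label{polar} {\bf Polar open sets.}
Let $A=A(Y,H)$. For $b=\varphi u^\nu$ with
$\varphi\in\kk(Y)^\times$ put
$$D(b)=\dv\varphi+\nu H.$$
For $\nu\ge0$ we have $b\in A_\nu$ if and only if $D(b)\ge0$. The
$H$-polar open sets are exactly the sets
$\DD_+(h)=\spec A_{(h)}=Y\setminus\supp D(h)$, where $h\in A$ is
non-zero and homogeneous of positive degree, and $A_{(h)}$ is the
degree zero part of $A_h$. In particular, a non-empty principal
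open subset of a polar set is polar. For $U=\DD_+(h)$ we have
\begin{equation}\label{loc}
A_h=\bigoplus_{\nu\in\Z}H^0(U,\cO_U(\lfloor\nu H\rfloor))u^\nu,
\end{equation}
because $D(b)|_U\ge0$ if and only if $D(bh^m)\ge0$ for $m\gg0$.
\end{sit}

\begin{lem}\label{basis}
Let $Y$ be a normal variety with $\cO(Y)^\times=\kk^\times$
containing an open subset $U\simeq\A^n$. Then the prime divisors in
$Y\setminus U$ form a basis of $\Cl Y$. Consequently, a
$\Q$-divisor supported in $Y\setminus U$ which is $\Q$-linearly
equivalent to an integral divisor $L$ is itself integral and
linearly equivalent to $L$.
\end{lem}

\begin{proof}
These prime divisors generate $\Cl Y$ since $\Cl U=0$. They are
independent since $\cO(U)^\times=\kk^\times$.
\end{proof}

\begin{sit} {\bf Regular toric divisors.}
For $(X,\Theta)$ as in Definition \ref{orbi} we let
$$R(X,\Theta)=\bigoplus_{\nu\in\Z}
H^0(X,\cO_X(\lfloor\nu\Theta\rfloor))u^\nu.$$
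\end{sit}

\begin{lem}\label{toric}
\begin{enumerate}
\item[(a)] The graded algebras $R(X,\Theta)$ with regular $\Theta$
are exactly the algebras $\kk[t^{\pm1},s_1,\dots,s_n]$, where the
variables are homogeneous, their degrees generate $\Z$, and
$\deg t\neq0$.
\item[(b)] If $X=\A^n$, then $\Theta$ is regular if and only if
$q_1,\dots,q_n$ are pairwise coprime.
\item[(c)] Let $\Theta$ be regular. If $n=1$, or $\Theta$ is
Cartier, or all the $X_i$ are Cartier, then $X=\A^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $M$ be the lattice dual to $N$. Then $R(X,\Theta)$ is the
algebra of the semigroup
$$\{(m,\nu)\in M\oplus\Z\ |\ q_i\langle m,v_i\rangle+p_i\nu\ge0,\
i=1,\dots,n\}.$$
For regular $\Theta$ this semigroup is isomorphic to
$\Z\oplus\Z_{\ge0}^n$. Its non-zero invertible elements have
$\nu\neq0$, because the $v_i$ span $N_\Q$.

Conversely, given $\kk[t^{\pm1},s_1,\dots,s_n]$, choose a Laurent
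monomial $u$ of degree $1$. This splits the lattice of Laurent
monomials as $M\oplus\Z$, where $M$ consists of those of degree
zero. The exponent of $s_i$ is a linear form on this lattice, and
these $n$ forms are part of a basis of $N\oplus\Z$. Their
restrictions to $M$ are linearly independent, as $\deg t\ne0$.
Writing the forms as $(q_iv_i,p_i)$ with $v_i$ primitive and
$q_i\geq 1$, we get the required pair $(X,\Theta)$.

(b) Here $v_1,\dots,v_n$ is a basis of $N$. The vectors
$(q_iv_i,p_i)$ are linearly independent modulo a prime $\ell$ if and
only if $\ell$ divides at most one $q_i$.

(c) We have to show that the $v_i$ form a basis of $N$. This is
clear for $n=1$. An invariant Cartier divisor on $X$ is the divisor
of a character. So if all the $X_i$ are Cartier, then $M$ contains
a system dual to $(v_i)$. If $\Theta$ is Cartier, then $q_i=1$ and
$p_i=\langle m,v_i\rangle$ for some $m\in M$. In this case an
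automorphism of $N\oplus\Z$ takes the vectors $(v_i,p_i)$ to the
vectors $(v_i,0)$.
\end{proof}

\section{The criterion}\label{sec-criterion}

We keep the notation of \ref{setup} and assume that
$1\le n\le\dim_SY$. If a unipotent group $G$ acts on $V$ with rank
$n$, then by Proposition \ref{slice} the transcendence degree of
$A^G$ equals $\dim Y+1-n>\dim S$. Hence
\begin{equation}\label{notzero}
A^G\not\subseteq A_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Given a graded action of rank $n$, write
$A_h=R[s_1,\dots,s_n]$, where $R=(A^G)_h$ and $h,s_1,\dots,s_n$ are
homogeneous. By (\ref{notzero}) the degrees occurring in $A^G$
generate a subgroup $k\Z$ with $k>0$. Choose non-zero homogeneous
$a,b\in A^G$ with $\deg a-\deg b=k$, and replace $h$ by $hab$. Then
$\deg h>0$ and $R=R_0[t^{\pm1}]$ with $t=a/b$. Since $A_\nu\neq0$
for $\nu\gg0$, Lemma \ref{toric}(a) gives
\begin{equation}\label{product}
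A_h=R_0\otimes\kk[t^{\pm1},s_1,\dots,s_n]\simeq R_0\otimes R(X,\Theta)
\end{equation}
with a regular $\Theta$. Taking the parts of degree zero we obtain
$U:=\DD_+(h)\simeq Z\times X$, where $Z=\spec R_0$. Moreover,
(\ref{product}) says that
$$A_h=\bigoplus_{\nu\in\Z}
H^0(U,\cO_U(\lfloor\nu\pr_X^*\Theta\rfloor))(\varphi u)^\nu$$
for some $\varphi\in\kk(Y)^\times$. A Weil divisor on a normal affine
variety is determined by its module of sections. Comparing with
(\ref{loc}) we get $\pr_X^*\Theta=(H+\dv\varphi)|_U$. Thus $U$ is a
polar $n$-orbicylinder. Note for later use that $\cO(Z)$ consists
of $G$-invariants.

Conversely, let $U=\DD_+(h)\simeq Z\times X$ be a polar
$n$-orbicylinder. By (\ref{loc}) and Lemma \ref{toric}(a) the ring
$A_h$ has the form (\ref{product}) with $R_0=\cO(Z)$. Proposition
\ref{slice}(b) provides a graded $\Ga^n$-action of rank $n$.

(b) Take a polar orbicylinder $Z\times X$ and restrict to
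$\{z\}\times X$ for a smooth point $z\in Z$. If $H$ is Cartier,
then so is $\Theta$. If $Y$ is locally factorial, then all the $X_i$
are Cartier. Now apply Lemma \ref{toric}(c).

(c) The class group of $\A^n_{\kk(Z)}$ is trivial. So after
replacing $Z$ by a principal open subset we may assume that
$\lfloor dH\rfloor|_U$ is principal. The set $U$ remains polar, and
by Lemma \ref{toric}(b) it is an $n$-orbicylinder in $(Y,dH)$. It
remains to apply (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cartier}]
By Theorem \ref{main}, (i) and (ii) are equivalent. Clearly (ii)
implies (iii).

(i)$\Rightarrow$(iv). Let $\DD_+(h)\simeq Z\times\A^n$ with
$h\in A_d$. As above we may assume that $H$ is trivial on this set.
Then $A_h=\cO(Z)[t^{\pm1},s_1,\dots,s_n]$ with $\deg t=1$ and
$\deg s_i=0$. For $m\gg0$ the derivations $h^m\p/\p s_i$ preserve
$A^{(d)}$ and annihilate $h$.

In the two remaining implications we replace $H$ by $dH$, and so
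assume that $d=1$.

(iv)$\Rightarrow$(i). Let $0\ne t\in A_1$ be invariant. The group
acts on the fibers $\{t=c\}\simeq\DD_+(t)$, $c\neq0$, and the rank
of this action is $n$ for general $c$. By Proposition
\ref{slice}(a) a principal open subset of $\DD_+(t)$ is an
$n$-cylinder.

(iii)$\Rightarrow$(i). Let $\cA$ and $\mathcal K$ be the
localizations of $A$ and $A^G$ at the set of all non-zero
homogeneous elements of $A^G$. By (\ref{notzero}) we have
$\mathcal K=K[t^{\pm1}]$, where $K=\mathcal K_0$ is a field and
$\deg t=k>0$. Proposition \ref{slice}(a) gives
$\cA_h=\mathcal K_h[s_1,\dots,s_n]$, where $h$ and the $s_i$ need
not be homogeneous. Choose $c\in\kk^\times$ which is not a root of
the Laurent polynomial $h\in K[t^{\pm1}]$. Then
$$\cA/(t-c)\simeq K[s_1,\dots,s_n].$$
This ring is $\Z/k\Z$-graded, with part of degree zero isomorphic
to $\cA_0$. Since $H$ is Cartier, (\ref{loc}) shows that $\cA_1$
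generates the unit ideal of $\cA$. So the corresponding action of
$\bmu_k$ on $\A^n_{\bar K}$ is free. But an automorphism of prime
order of an affine space over $\bar K$ has a fixed point
\cite[Theorem 1.2]{Se}. Hence $k=1$, and $\cA_0$ is a polynomial
ring in $n$ variables over $K$.

Fix a non-zero homogeneous $b\in A^G$ of positive degree and put
$R=(A^G)_{(b)}$. Then $K$ is the field of fractions of $R$, and
$\cA_0=A_{(b)}\otimes_RK$. As $A_{(b)}$ is finitely generated, there
is a non-zero $r\in R$ such that $(A_{(b)})_r$ is a polynomial ring
in $n$ variables over $R_r$. Its spectrum is a polar $n$-cylinder.
\end{proof}

\section{Non-graded actions}\label{sec-nongraded}

The examples are built from a polynomial ring with a grading of
mixed signs, and from a variable of this ring of the form
$h_0+bh_1^m$, where $h_0$, $h_1$, $b$ are homogeneous and $m$ is
arbitrarily large. This variable gives a cylinder in the cone for
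polarizations arbitrarily close to the class of the pencil
$(h_0^2:h_1)$. For such polarizations every polar cylinder misses a
member of the pencil, which allows us to control these cylinders.

\begin{sit}\label{constr} {\bf The construction.}
Fix $n\ge3$ and consider the graded polynomial ring
$$P=\kk[x,z,y_1,\dots,y_{n-1}],\qquad\deg x=\deg z=1,\quad
\deg y_j=-1.$$
Put $w_j=xy_j$ and
$$a=\prod_{j=1}^{n-2}(1-w_j^4),\qquad T=1+\gamma a(1-w_{n-1}^4),
\qquad h_0=az,\qquad h_1=x^2T^3,$$
where $\gamma\in\kk^\times$ is general. The polynomials $h_0$ and
$h_1$ are coprime, and homogeneous of degrees $1$ and $2$. So
$\Sigma=\{h_0=h_1=0\}$ has codimension $2$ in $\A^{n+1}=\spec P$.
Outside $\Sigma$ we have $(x,z)\neq(0,0)$. Hence
$\A^{n+1}\setminus\Sigma$ is a $\Gm$-torsor over a smooth rational
$n$-fold $Y^\circ$, which is open in the total space of
$\cO_{\PP^1}(-1)^{\oplus(n-1)}$. We have
$$\kk(Y^\circ)=\kk(w_1,\dots,w_{n-1},\sigma),\qquad\text{where}\quad
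\sigma=h_0/x.$$
The function
$$\psi=h_0^2/h_1=\sigma^2/T^3$$
defines a morphism $\psi\colon Y^\circ\to\PP^1$. It is affine, since
the preimages of the standard charts are $\spec P_{(h_0)}$ and
$\spec P_{(h_1)}$. Whenever $\psi$ is extended to a morphism on a
projective variety, we write $F_c=\psi^*(c)$ for its fibers and $F$
for any one of them.
\end{sit}

\begin{lem}\label{double}
The general fiber of $\psi$ is birational to the variety
$W=\{\rho^2=T(w_1,\dots,w_{n-1})\}$. This variety is irreducible,
and its smooth projective models carry a non-zero regular
$(n-1)$-form. In particular, $W$ is not uniruled.
\end{lem}

\begin{proof}
The equation $\psi=c$ reads $(\sigma/T)^2=cT$, whence the first
assertion. On $Q=(\PP^1)^{n-1}$ the equation $T=0$ defines a general
member $R$ of the pencil in $|-2K_Q|$ spanned by
$R_0=\sum_j\{w_j^4=1\}$ and $4\sum_j\{w_j=\infty\}$. The divisor
$R_0$ is reduced with simple normal crossings, so $(Q,\frac12R_0)$
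is klt. Hence $(Q,\frac12R)$ is klt as well
\cite[Proposition 9.2.26]{La}. In particular $R$ is reduced. The
double cover of $Q$ branched along $R$ is irreducible and normal,
has trivial canonical class, and is klt
\cite[Proposition 5.20]{KM}. Its discrepancies are integers, hence
non-negative. So a generator of its canonical sheaf is regular on a
resolution.
\end{proof}

The next lemma uses the device behind Nagata's automorphism
\cite{Na}, cf.\ also \cite{Ru}: the polynomial $az+q(y)$ is a
variable as soon as $q(y)$ is a unit multiple of $y$ modulo $a$.

\begin{lem}\label{variable}
Let $m\ge1$ be divisible by $d$, and let $f=h_0+x^2y_{n-1}h_1^m$.
Then $f$ is a semi-invariant of weight $1$ for $\bmu_d\subset\Gm$,
and $(P_f)^{\bmu_d}$ is a polynomial ring in $n$ variables over
$\kk[f^{\pm d}]$.
\end{lem}

\begin{proof}
The two summands of $f$ have degrees $1$ and $2m+1$. Write
$T^{3m}=1+ab$ with $b\in\kk[w_1,\dots,w_{n-1}]$, and put
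$C=\kk[x,y_1,\dots,y_{n-2}]$. Then
$$f=az'+x^{2m+2}y_{n-1},\qquad\text{where}\quad
z'=z+x^{2m+2}y_{n-1}b,$$
and $P=C[z',y_{n-1}]$. Since $x$ divides $1-a$, expanding
$(1-a)^{2m+2}$ gives a relation $\alpha a+\beta x^{2m+2}=1$ with
$\alpha,\beta\in C$ homogeneous of degrees $0$ and $-2m-2$. Hence
$P=C[f,f']$, where $f'=\alpha y_{n-1}-\beta z'$ is a
$\bmu_d$-semi-invariant of weight $-1$. Thus
$$P_f=\kk[f^{\pm1}][x/f,\ y_1f,\dots,y_{n-2}f,\ f'f],$$
and the last $n$ variables are $\bmu_d$-invariant.
\end{proof}

\begin{prop}\label{cone}
Let $B^\circ$ be a point or a smooth affine curve. Let $Y$ be a
normal projective variety containing $Y^\circ\times B^\circ$ as an
open subset, such that $\psi$ extends to a morphism on $Y$. Let
$\Delta$ be an effective $\Q$-divisor with support
$Y\setminus(Y^\circ\times B^\circ)$, and suppose that
$H=\frac12F_0+\Delta$ is ample. Then for every $d\ge1$ the quasicone
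$V^{(d)}$ contains a principal open subset isomorphic to
$B^\circ\times\A^1_*\times\A^n$. If $B^\circ$ is a point, then
$\SAut(V^{(d)})$ has an open orbit.
\end{prop}

\begin{proof}
Put $\tilde P=P\otimes\cO(B^\circ)$ and take $u=h_0$ in \ref{setup}.
The pull-back of $H$ to $(\A^{n+1}\setminus\Sigma)\times B^\circ$ is
$\dv h_0$. So for a homogeneous rational function $b$ the pull-back
of $D(b)$ is $\dv b$. Since $\Sigma$ has codimension $2$, we get
$A\subseteq\tilde P$. Moreover, for a non-zero homogeneous
$b\in\tilde P$ the divisor $D(b)+l\Delta$ is effective for $l\gg0$.
We have
$$D(h_0)=\tfrac12F_0+\Delta\ge\Delta,\qquad
D(h_1)=F_\infty+2\Delta\ge\Delta.$$
Choose a multiple $m$ of $d$ so large that $h'=x^2y_{n-1}h_1^m$
satisfies $D(h')\ge\Delta$. Then $f=h_0+h'\in A$. For $b$ as above
and $l\gg0$, all the terms $bh_0^i{h'}^{l-i}$ of $bf^l$ lie in $A$.
Hence $A_f=\tilde P_f$ and
$(A^{(d)})_{f^d}=(\tilde P_f)^{\bmu_d}$. The first assertion now
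follows from Lemma \ref{variable}.

Let $B^\circ$ be a point. By Proposition \ref{slice}(b) the general
fibers of $f^d$ are the orbits of a $\Ga^n$-action on $V^{(d)}$.
Conjugating by $\lambda\in\Gm$ we get the same for
$(h_0+\lambda^{2m}h')^d$. The elements $h_0$ and $h'$ are
algebraically independent. So for $\lambda^{2m}\neq1$ these two
families of hypersurfaces are transversal at a general point. The
tangent space at this point is therefore spanned by velocity
vectors of $\Ga$-actions, and its $\SAut$-orbit is open.
\end{proof}

\begin{sit}\label{compl} {\bf Completions.}
By a {\em completion} of $Y^\circ$ we mean a pair $(Y,\Delta)$,
where $Y$ is a normal projective variety containing $Y^\circ$ as an
open subset, $\psi$ extends to a morphism on $Y$, and $\Delta$ is an
effective $\psi$-ample Cartier divisor with support
$Y\setminus Y^\circ$. The divisor $F+\eta\Delta$ is then ample for
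small rational $\eta>0$.

Completions exist. Indeed, as $\psi$ is affine, $Y^\circ$ embeds as a
closed subvariety in a vector bundle over $\PP^1$. Take the
normalization of its closure in the associated projective
compactification, and let $\Delta$ be the pull-back of the
hyperplane at infinity.
\end{sit}

\begin{lem}\label{even}
For any $\varphi_1,\dots,\varphi_r\in\kk(Y^\circ)^\times$ there is a
completion $(Y,\Delta)$ such that each $\varphi_j$ has even order
along each component of $\Delta$.
\end{lem}

\begin{proof}
Start with a completion $(Y_1,\Delta_1)$ and write
$\Delta_1=\sum m_i\Delta^i$ with prime $\Delta^i$. Let $k>0$ be a
common multiple of the numbers $2m_i$. Choose a very ample divisor
$L=l\Delta_1+l'F$ with $l\geq1$ such that $kL-\Delta_1$ is base
point free, and let $\Gamma\in|L|$ be general. Put
$$\mathcal I=\cO_{Y_1}(-\Delta_1)+\cO_{Y_1}(-k\Gamma).$$
The sheaf $\mathcal I(kL)$ is globally generated. Let
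$\mu\colon Y_2\to Y_1$ be the normalized blowup of $\mathcal I$. It
is an isomorphism over $Y^\circ$. Writing
$\mathcal I\cO_{Y_2}=\cO_{Y_2}(-E)$ we have
$$\mu^*\Delta_1=\Delta'+E,\qquad k\mu^*\Gamma=\Gamma'+E,$$
where $\Delta'$ and $\Gamma'$ are disjoint effective Cartier
divisors and $|\Gamma'|$ is base point free. The divisor
$\Delta_2=kl\mu^*\Delta_1-E\sim\Gamma'-kl'F$ is effective, with
support $Y_2\setminus Y^\circ$.

Let $\pi\colon Y_2\to Y$ be the morphism with connected fibers in
the Stein factorization of the map given by $\psi$ and $|\Gamma'|$.
Then $\Delta_2=\pi^*\Delta$ for an effective $\psi$-ample Cartier
divisor $\Delta$ on $Y$. The morphism
$Y^\circ\to Y\setminus\supp\Delta$ is proper and its fibers lie in
the affine fibers of $\psi|_{Y^\circ}$. So it is finite, hence an
isomorphism. Thus $(Y,\Delta)$ is a completion.

The divisor $\Gamma'$ is trivial on $\Delta'$, so
$\dim\pi(\Delta')\le1$. As $n\ge3$, every component of $\Delta$ is
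the birational image of a component $E_0$ of $E$. The ideal
$\mathcal I$ has two local generators, so the fibers of $\mu$ have
dimension at most $1$. Hence $E_0$ dominates a component of some
$\Delta^i\cap\Gamma$. Let $\xi$ be the generic point of this
component. Since $\Gamma$ is general, $Y_1$ is smooth at $\xi$, and
no component of $\Delta_1$ or of $\dv\varphi_j$ other than
$\Delta^i$ passes through $\xi$. Let $\tau$ and $g$ be local
equations of $\Delta^i$ and $\Gamma$ at $\xi$. The function
$\tau^{m_i}/g^k$ is non-constant on $E_0$, and so
$$m_i\ord_{E_0}\tau=k\ord_{E_0}g.$$
Therefore $\ord_{E_0}\tau$ is even. Finally, each $\varphi_j$ is a
power of $\tau$ times a unit at $\xi$.
\end{proof}

\begin{sit} {\bf Polarizations close to a fiber.}
The last step in the proof of the next lemma is the familiar
obstruction to cylinders given by log canonicity, see
\cite{KPZ1,CPW} and \cite[\S\S1, 2.1]{CPPZ}.
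\end{sit}

\begin{lem}\label{fiber}
For every completion $(Y,\Delta)$ there is $\eta_0>0$ with the
following property. Let $\eta\in(0,\eta_0)$ be rational, and let
$D\sim_\Q F+\eta\Delta$ be an effective $\Q$-divisor such that
$Y\setminus\supp D$ contains a $1$-cylinder. Then $\supp D$ contains
a fiber of $\psi$.
\end{lem}

\begin{proof}
We do not use the relative ampleness of $\Delta$. So, pulling back
to a resolution which is an isomorphism over the smooth locus, we
may assume that $Y$ is smooth. By Lemma \ref{double} the fibers of
$\psi$ are connected and $\psi_*\cO_Y(K_Y)\neq0$. Hence there are a
non-zero rational $n$-form $\omega$ and an integer $e>0$ with
$\dv\omega+eF\ge0$.

Suppose that $\supp D$ contains no fiber. We claim that
\begin{equation}\label{mult}
\mult_yD\le C\eta\qquad\text{for all }y\in Y,
\end{equation}
where $C$ does not depend on $\eta$ and $D$. Fix a very ample
divisor $L$ and write
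$\langle D_1,D_2\rangle=D_1\cdot D_2\cdot L^{n-2}$. Let $\Gamma_i$
be the components of the fiber through $y$. Write
$D=D'+\sum c_i\Gamma_i$, where $D'$ contains no $\Gamma_i$. Then $D'$
meets this fiber properly, so
$$\mult_yD'\le\langle D',F\rangle=\langle D,F\rangle
=\eta\langle\Delta,F\rangle.$$
By assumption some $c_i$ vanishes. This settles the case of an
irreducible fiber. If $\Gamma_i\neq\Gamma_j$ meet, then
$\langle\Gamma_i,\Gamma_j\rangle\ge1$ and
$$\eta\langle\Delta,\Gamma_j\rangle=\langle D,\Gamma_j\rangle
\ge c_j\langle\Gamma_j,\Gamma_j\rangle+c_i.$$
Starting with a zero coefficient and moving along the connected
fiber, we bound all the $c_i$ by a constant multiple of $\eta$.
There are only finitely many reducible fibers, and (\ref{mult})
follows.

If $eC\eta<1$, then the pair $(Y,eD)$ is klt by
\cite[Proposition 9.5.13]{La}. Write
$m(D-F-\eta\Delta)=\dv\varphi$ with $m>0$. The $m$-canonical form
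$\Omega=\varphi^{-e}\omega^{\otimes m}$ satisfies
$\dv\Omega\ge-meD$. Hence $\Omega$ has order greater than $-m$ along
every divisor over $Y$. On the other hand, $\Omega$ is regular on
the cylinder $Z\times\A^1$. So
$\Omega=q(\tau)(d\tau\wedge\omega_Z)^{\otimes m}$, where $\tau$ is
the coordinate on $\A^1$, $q\in\kk(Z)[\tau]$, and $\omega_Z$ is a
rational form of top degree on $Z$. The order of this form along
$\tau=\infty$ is at most $-2m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
By Lemma \ref{even} there is a completion $(Y,\Delta)$ such that the
functions
$$\sigma,\qquad T,\qquad 1-w_1^4,\ \dots,\ 1-w_{n-2}^4$$
have even order along all components of $\Delta$. Choose a rational
$\eta\in(0,\eta_0)$ such that $\frac12(F_0+\eta\Delta)$ is ample, and
let $H$ be a very ample Cartier integer multiple of this divisor.
Then (a) follows from Propositions \ref{cone} and \ref{slice}(b).

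We will use the following observation. Let
$U\simeq Z\times\A^r$ be open in $Y$, and put $K=\kk(Z)$. As
polynomial rings over $K$ are factorial, we have:
\begin{itemize}
\item[($*$)] a function $\varphi\in\kk(Y)^\times$ which has even
order along every prime divisor of $U$ dominating $Z$ is of the form
$\kappa\rho^2$, with $\kappa\in K^\times$ and $\rho\in\kk(Y)$.
\end{itemize}

(c) Let $U\simeq Z\times\A^1$ be a polar $1$-cylinder, so that
$\kk(Y)=K(\tau)$. By Lemma \ref{fiber} the set $U$ is disjoint from
some fiber $F_c$. There are three cases.

{\em Case $c\neq0,\infty$.} All zeros and poles of $\psi$ on $Y$ are
multiple. On $Y^\circ$ this follows from $\psi=h_0^2/(x^2T^3)$, and
along $\Delta$ from $\psi=\sigma^2/T^3$. The function
$q=1/(\psi-c)$ lies in $K[\tau]$, and both $q$ and $q+1/c$ have only
multiple roots. If $\deg q>0$, then $dq/d\tau$ has at least
$\frac12\deg q+\frac12\deg q$ roots counted with multiplicities,
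which is absurd. So $\psi\in K$, and the general fiber of $\psi$ is
covered by lines. This contradicts Lemma \ref{double}. Hence this
case does not occur.

{\em Case $c=\infty$.} The function $T$ is invertible on
$Y^\circ\setminus F_\infty$. By ($*$) we have $T=\kappa\rho^2$. So
$\kk(W)=\kk(w_1,\dots,w_{n-1},\sqrt T)$ is a subfield of $K'(\tau)$,
where $K'=K(\sqrt\kappa)$. Since $W$ is not uniruled, this subfield
lies in $K'$. Hence all the $w_j$ lie in $K'\cap K(\tau)=K$. The
field $\kk(w_1,\dots,w_{n-1})$ is algebraically closed in $\kk(Y)$,
so it equals $K$.

{\em Case $c=0$.} For $j\le n-2$ the function $1-w_j^4$ is
invertible on $Y^\circ\setminus F_0$. The same argument, with the
elliptic curve $\rho^2=1-w_j^4$ in place of $W$, gives $w_j\in K$.

Thus $w_1,\dots,w_{n-2}\in K$ for every polar $1$-cylinder, and these
functions define the required map. By the proof of Theorem
\ref{main}(a), a non-trivial graded $\Ga$-action on $V^{(d)}$ yields
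a polar $1$-cylinder for which $K$ consists of invariants. So $w_1$
is invariant under all graded $\Ga$-actions.

(b) Let $U\simeq Z\times\A^2$ be polar, with $K=\kk(Z)$ and
$\kk(Y)=K(\tau_1,\tau_2)$. The set $U$ misses a fiber $F_c$. It is a
$1$-cylinder in two ways, with distinct base fields $K(\tau_1)$ and
$K(\tau_2)$. By the above $c=0$, and
$w_1,\dots,w_{n-2}\in K(\tau_1)\cap K(\tau_2)=K$. Comparing
transcendence degrees we get $K=\kk(w_1,\dots,w_{n-2})$.

On $Y^\circ\setminus F_0$ the function $\sigma=h_0/x$ is invertible
outside the divisor $\{x=0\}$. This divisor does not dominate $Z$,
because $w_1\in K$ vanishes on it. By ($*$) we get
$\sigma=\kappa\rho^2$ with $\kappa\in K$. This is impossible in the
purely transcendental extension $\kk(Y)=K(w_{n-1},\sigma)$ of $K$.
\end{proof}

\begin{sit}\label{smoothsetup} {\bf Smooth examples.}
The completions given by Lemma \ref{even} are singular in general.
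For Theorem \ref{smooth} we use a different way to keep cylinders
away from the boundary.

There is a completion $(Y_1,\Delta_1)$ such that $Y_1$ and the
components $\Delta^1,\dots,\Delta^k$ of $\Delta_1$ are smooth.
Indeed, take a log resolution $\mu$ of any completion $(Y,\Delta)$
by blowups with centers over $\Delta$. There is a divisor $E$
supported over $\Delta$ with $-E$ ample relative to $\mu$, and we let
$\Delta_1=l\mu^*\Delta-E$ with $l\gg0$. Fix a rational $\eta>0$ such
that
$$H_1=\tfrac12F_0+\eta\Delta_1$$
is ample and all coefficients of $\eta\Delta_1$ are less than
$\frac12$.
\end{sit}

\begin{lem}\label{inside}
No $H_1$-polar open subset of $Y_1$ contained in $Y^\circ$ is
isomorphic to $\A^n$.
\end{lem}

\begin{proof}
Suppose that $U=Y_1\setminus\supp D\simeq\A^n$ lies in $Y^\circ$,
where $0\le D\sim_\Q H_1$. The prime divisors of $Y^\circ$ are given
by the irreducible homogeneous elements of $P$. The degree
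identifies $\Cl Y^\circ$ with $\Z$, and
$\cO(Y^\circ)^\times=\kk^\times$. By Lemma \ref{basis} the set
$Y^\circ\setminus U$ is a prime divisor $\{b=0\}$, with $b$
irreducible of degree $\pm1$. The divisor $D|_{Y^\circ}$ is effective
and its class has degree $1$, so $\deg b=1$.

The divisor $\dv(b/h_0)+H_1$ is supported outside $U$ and is
$\Q$-linearly equivalent to $D$. By Lemma \ref{basis} it equals $D$.
So the poles of $b/h_0$ are bounded by
$\lfloor H_1\rfloor=\lfloor\frac12F_0\rfloor$. Such a function is
constant on the general fibers of $\psi$, so it is a polynomial in
$1/\psi$ of degree at most $\frac12$, that is, a constant. This is
impossible, since $h_0=az$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Choose an integer $q>0$ such that $L=qH_1$ is a very ample integral
divisor and all the divisors $L-\Delta^i$ are base point free. Put
$\delta_i=L^{n-1}\cdot\Delta^i\ge1$. Let $B$ be an elliptic curve
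with an effective very ample divisor $M$, and let
$B^\circ=B\setminus\supp M$. Fix an integer
$$m>\max\{(k+1)L^n,\ 1/\eta\}$$
and consider the very ample divisor $\tilde L=m\pr_1^*L+\pr_2^*M$ on
$Y_1\times B$.

For each $i$ let $C_i$ be the intersection of $\Delta^i\times B$
with $n-1$ general members of $|\tilde L|$, chosen independently for
different $i$. The $C_i$ are pairwise disjoint smooth irreducible
curves, and $C_i\to B$ has degree $r_i=m^{n-1}\delta_i$. Let
$\pi\colon Y\to Y_1\times B$ be the blowup of their union, with
exceptional divisors $E_1,\dots,E_k$. The sheaves
$\mathcal I_{C_i}(\tilde L)$ are globally generated. Hence
$$H=(k+1)\pi^*\tilde L-\sum_{i=1}^kE_i$$
is very ample on the smooth variety $Y$. For $e=(k+1)mq$ we have
$\frac1eH=\frac12F_0+\Delta$, where
$$\Delta=\eta\,\pi^*\pr_1^*\Delta_1+\tfrac{k+1}{e}\,\pi^*\pr_2^*M
-\tfrac1e\sum E_i.$$
Since $1/e<\eta$, this divisor is effective, with support
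$Y\setminus(Y^\circ\times B^\circ)$. Propositions \ref{cone} and
\ref{slice}(b), applied to $\frac1eH$, show that the cone over
$(Y,dH)$ admits a $\Ga^n$-action of rank $n$ for every $d\geq1$.

Suppose now that $U=Y\setminus\supp D\simeq Z\times\A^n$, where
$0\le D\sim_\Q H$. The map $U\to B$ factors through the curve $Z$.
For a general $b\in B$ the fiber $Y_b$ is the blowup of $Y_1$ at
$\sum r_i$ distinct points. It is irreducible, so
$U_b=U\cap Y_b\simeq\A^n$. By Lemma \ref{basis} the divisor
$D_b=D|_{Y_b}$ is integral, is linearly equivalent to $H|_{Y_b}$, and
has $\operatorname{rk}\Pic Y_1+\sum r_i$ components.

We claim that $\supp D$ contains every $E_i$. Otherwise, for some
$i$, none of the $r_i$ components of $E_i\cap Y_b$ lies in $D_b$.
Then $D_b$ has at least $r_i$ components which are not exceptional
over $Y_1$. But the divisor $\pi_*D_b\in|(k+1)mL|$ has at most
$(k+1)mL^n$ components. As $n\ge3$ we get
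$m^2\le r_i\le(k+1)mL^n$, contrary to the choice of $m$.

Thus $U_b$ is an affine open subset of $Y_1$ which contains none of
the blown up points. Its complement has pure codimension one, so it
is the support of
$$D_1=\tfrac1{(k+1)m}\,\pi_*D_b\sim_\Q L.$$
By Lemma \ref{basis} again, $D_1\in|L|$. Suppose that
$\Delta^i\not\subseteq\supp D_1$. Then $\Delta^i\cap\supp D_1$ has
pure dimension $n-2$ and $L$-degree at most $\delta_i$. It contains
the $r_i$ points of $C_i$ over $b$, and these points are cut out on
it by members of $|mL|$. B\'ezout's theorem gives
$r_i\le m^{n-2}\delta_i$, which is false. Hence $\supp D_1$ contains
all the $\Delta^i$. So $U_b$ is an $H_1$-polar copy of $\A^n$ inside
$Y^\circ$, contradicting Lemma \ref{inside}.
\end{proof}

\section{Final remarks and examples}\label{sec-final}

\begin{exa}
Singular fibers $X$ are needed in Theorem \ref{main}(a). Let
$V=\A^3$ with weights $2,3,5$, so that $Y=\PP(2,3,5)$ and $H$ is an
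integral Weil divisor generating $\Cl Y$. Translations along two
coordinate axes give a graded action of rank $2$. However $A_1=0$,
so by Lemma \ref{basis} the surface $Y$ contains no open copy of
$\A^2$. Since $30H$ is Cartier, $V^{(30)}$ has no graded action of
rank $2$. Thus the descent of graded actions to Veronese cones,
which holds in rank one \cite{Da}, fails in rank two.
\end{exa}

\begin{exa}
Let $Y$ be a smooth del Pezzo surface of degree $\delta$ and let
$H=-K_Y$. The cones $V^{(d)}$ admit a non-trivial $\Ga$-action if
and only if $\delta\ge4$, see \cite{KPZ1,CPW,CPPZ}. We claim that
they admit a graded action of rank $2$ if and only if $\delta\ge6$.

For $\delta\ge6$ the surface is toric, and a toric chart $\A^2$ is
polar. Let $\delta\le5$. By Lemma \ref{basis} the complement of a
polar $\A^2$ is the support of a divisor $D\in|-K_Y|$ with
$10-\delta$ components. As $D$ has degree $\delta$, we get
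$\delta=5$, and $D$ is a sum of five distinct lines. The lines on a
quintic del Pezzo surface have simple normal crossings, and
$K_Y+D\sim0$. This contradicts $\bar\kappa(\A^2)=-\infty$. The claim
now follows from Corollary \ref{cartier}.
\end{exa}

\begin{rem}\label{flex}
Let $(Y,H)$ be as in Theorem \ref{normal}. By
\cite[Theorem 2.2]{AFKKZ} the group $\SAut(V^{(d)})$ is infinitely
transitive on its open orbit. On the other hand, by Proposition
\ref{slice}(a) the general orbits of a non-trivial $\Ga$-action on a
polar open set $U\subseteq Y$ are the lines of a polar $1$-cylinder.
So all the groups $\SAut(U)$ preserve the function $w_1$. Hence $Y$
has no transversal collection of $H$-polar affine open sets in the
sense of \cite[Definition 2.3]{Pe}.
\end{rem}

\begin{rem}
Theorem \ref{normal} shows that, in the class of normal varieties
considered in \cite{KPZ2}, Corollary \ref{cartier} extends to
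arbitrary unipotent group actions only for $n=1$. Theorem
\ref{smooth} shows that it does not extend for smooth $Y$ and
$n\ge3$. We do not know whether it extends for $n=2$ when $Y$ is
smooth, or when $Y$ is a surface.
\end{rem}

\end{document}
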